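\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\LCF}{LCF}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fW}{\mathfrak W}
\newcommand{\na}{\mathrm{na}}
\newcommand{\stk}{\mathrm{stk}}
\begin{document}
\title{Pushforwards of constructible functions\\
on Artin stacks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
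\maketitle

\section{Introduction}
\label{s1}

Let $\K$ be an algebraically closed field of characteristic zero. A
constructible function on a $\K$-variety can be pushed forward along a
morphism by integrating it over the fibres, with the Euler
characteristic as measure. This operation respects composition of
morphisms, as was shown by MacPherson \cite{MacP} for $\K=\CC$ and by
Kennedy \cite{Kenn} in general.

Joyce \cite{Joyc} carried the theory over to Artin stacks with affine
stabilizer groups. He defined a {\it na\"\i ve pushforward\/}
$\CF^\na$, which sees only isomorphism classes of points, and a {\it
stack pushforward\/} $\CF^\stk$, which also sees their stabilizers. His
main result has three parts:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $\CF^\na$ preserves constructibility, and is functorial for
{\it pseudomorphisms} between locally constructible sets
\cite[Th.~4.9]{Joyc}.
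\item[(b)] $\CF^\stk$ is functorial for 1-morphisms whose kernels on
stabilizers have nonzero Euler characteristic, and so for {\it
representable} ones \cite[Th.s~5.3 \& 5.4]{Joyc}.
\item[(c)] In a {\it Cartesian square}, $\CF^\stk$ along representable
1-morphisms commutes with pullback along finite type 1-morphisms
\cite[Th.~5.6]{Joyc}.
\end{itemize}
We give a short proof of all three, in Theorems \ref{thna},
\ref{thstk} and \ref{thcart} respectively. It does not need the
stabilizers to be affine, and it gives (c) for all the 1-morphisms
allowed in (b).

The proof in \cite{Joyc} takes functoriality for schemes from Kennedy
or from Katz and Laumon \cite{KaLa}. It passes from stacks to schemes
by Kresch's stratification by global quotients \cite{Kres} and repeated
use of Rosenlicht's theorem on generic quotients \cite{Rose}. Parts (b)
and (c) then need separate calculations, one with the kernels and
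images of three homomorphisms and one with a biquotient. The later
accounts I know, such as \cite[\S 2.1]{JoSo} and \cite[\S 3.1]{GJT},
quote the results from \cite{Joyc}. One could also pass to schemes by
stratifying into gerbes over algebraic spaces \cite[Ch.~11]{LaMo}, but
that rests on Artin's representability theorem for flat quotients.

None of these tools is used here. Besides the basic formalism of stacks
and algebraic groups, we assume only Chevalley's theorem for schemes
and the three standard properties of the Euler characteristic in
Theorem \ref{thchi}. The key step, Proposition \ref{prcoord}, is that a
point of a stack is determined by the polynomials of bounded degree
vanishing on its preimage in an affine chart. This takes one paragraph
to prove, and it puts any constructible set into an affine space
without stratifying the stack.

Several of the ideas come from elsewhere. In model-theoretic terms
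Proposition \ref{prcoord} is {\it elimination of imaginaries} for
algebraically closed fields, due to Poizat \cite{Poiz}, and coding a
set by its equations is classical. Our direct proof obtains the degree
bound from the products that R\'onyai, Babai and Ganapathy \cite{RBG}
used to count zero-patterns. Integrating one coordinate at a time is
familiar from o-minimal geometry \cite[Ch.~4]{Drie}, and Morrow
\cite{Morr} relates Fubini's theorem to graphs and finite covers.
Proposition \ref{prfibre}, and its use for Cartesian squares, are
modelled on To\"en's treatment of finitely supported functions on
homotopy types \cite[\S 2]{Toen}; see also \cite[\S 8.2]{DyKa}.

Section \ref{s2} sets up constructible sets, and \S\ref{s3} proves
Fubini's theorem on $\K^m\times\K^n$. In \S\ref{s4} we construct
coordinates and deduce (a). Section \ref{s5} writes $\CF^\stk$ as an
integral over the fibre stack, and obtains both (b) and (c) from this
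formula.

\section{Stacks and constructible sets}
\label{s2}

We fix conventions in \S\ref{s21}, and in \S\ref{s22} recall the
definitions of \cite[\S 4.1]{Joyc} and their formal properties.

\subsection{Algebraic stacks}
\label{s21}

As in \cite{Joyc}, a {\it stack\/} is an algebraic $\K$-stack in the
sense of \cite{LaMo}, and stacks and schemes are locally of finite type
over $\K$. In particular the diagonal of a stack is of finite type. So
every 1-morphism out of a finite type stack is of finite type, and a
fibre product of two finite type stacks over any stack is of finite
type.

Write $\fF(\K)$ for the set of isomorphism classes of $\K$-points of
$\fF$, with the Zariski topology. A finite type stack $\fF$ has a
smooth atlas $U\to\fF$ with $U$ an affine scheme, and $U(\K)\to\fF(\K)$
is then surjective, continuous and open.

Each $x\in\fF(\K)$ has a stabilizer $\Iso(x)$, an algebraic $\K$-group.
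A 1-morphism $\phi:\fF\to\fG$ induces a map $\fF(\K)\to\fG(\K)$, also
written $\phi$, and homomorphisms $\phi_x:\Iso(x)\to\Iso(\phi(x))$.

\subsection{Constructible sets, functions and pseudomorphisms}
\label{s22}

\begin{dfn} A subset of $\fF(\K)$ is {\it constructible} if it is a
finite union of sets $\fF_i(\K)$, for locally closed finite type
substacks $\fF_i$. It is {\it locally constructible} if it meets every
constructible set in a constructible set.

Let $S\subseteq\fF(\K)$ and $T\subseteq\fG(\K)$ be locally
constructible. The space $\CF(S)$ of {\it constructible functions} is
the $\Q$-span of the characteristic functions $\delta_C$ of
constructible $C\subseteq S$. The space $\LCF(S)$ of {\it locally
constructible functions} consists of those $S\to\Q$ which are
constructible on each such $C$. For $S=\fF(\K)$ we write $\CF(\fF)$ and
$\LCF(\fF)$.

A map $\Phi:S\to T$ is a {\it pseudomorphism} if the graph of $\Phi|_C$
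is constructible in $(\fF\times\fG)(\K)$ for all constructible
$C\subseteq S$. It is a {\it pseudoisomorphism} if it also has an
inverse which is a pseudomorphism.
\end{dfn}

A constructible set lies in some finite type open substack, and in a
finite type stack the constructible sets are the Boolean combinations
of closed sets. So constructibility is preserved by finite unions,
intersections, differences and products, and by preimages under finite
type 1-morphisms. Taking the disjoint union of atlases of the $\fF_i$,
we can write any constructible $C$ as $u(X(\K))$ for a 1-morphism
$u:X\to\fF$ from an affine scheme. We call $u$ a {\it chart\/} for~$C$.

Chevalley's theorem \cite[Ex.~II.3.19]{Hart} says that morphisms of
finite type schemes send constructible sets to constructible sets. Its
well known extension to stacks is quick to prove.

\begin{lem} If\/ $\phi:\fF\to\fG$ is a $1$-morphism and\/
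$C\subseteq\fF(\K)$ is constructible, then so is $\phi(C)$.
\label{lechev}
\end{lem}

\begin{proof} Choose a chart $X\to\fF$ for $C$. We may replace $\fF$ by
$X$, and $\fG$ by a finite type open substack containing the image,
with affine atlas $u:U\to\fG$. Then $u^{-1}(\phi(C))$ is the image in
$U(\K)$ of an affine atlas of $X\times_\fG U$, so it is constructible.

It remains to see that any $D\subseteq\fG(\K)$ with $E=u^{-1}(D)$
constructible is constructible. We use induction on $\dim E$, the case
$E=\emptyset$ being trivial. As $u$ is open and continuous, the
preimage of $D'=\overline D\setminus D$ is $\overline E\setminus E$,
which is constructible of smaller dimension. So $D'$ is constructible,
and hence so is $D=\overline D\setminus D'$.
\end{proof}

Applied to projections, the lemma gives the usual rule:
\begin{itemize}
\item[$(*)$] {\it A subset of a product of constructible sets is
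constructible if it is defined from constructible conditions using
`and', `or', `not', and quantifiers ranging over constructible sets.}
\end{itemize}
Thus pseudomorphisms can be composed, send constructible sets to
constructible sets, and pull back locally constructible sets to locally
constructible sets. An injective pseudomorphism on a constructible set
is a pseudoisomorphism onto its image.

The lemma also shows that points are constructible, that a 1-morphism
$\phi$ is a pseudomorphism on $\K$-points (apply it to $(\id,\phi)$),
and that $h:\fF(\K)\to\Q$ is locally constructible if $h\circ u$ is
constructible for every chart~$u$.

\section{Constructible functions on affine space}
\label{s3}

We recall the Euler characteristic in \S\ref{s31}, and show in
\S\ref{s32} that it can be computed one coordinate at a time.

\subsection{The Euler characteristic}
\label{s31}

For a separated $\K$-scheme $X$ of finite type, let
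$\chi(X)\in\mathbb Z$ be the Euler characteristic of its
compactly-supported $l$-adic cohomology. We use only the following
standard facts about it.

\begin{thm} Let\/ $X$ be a separated\/ $\K$-scheme of finite type.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] $\chi(X)=\chi(Z)+\chi(X\setminus Z)$ for $Z$ closed in
$X$.
\item[{\rm(ii)}] $\chi(\Spec\K)=1$ and\/ $\chi(X\times\A^1)=\chi(X)$.
\item[{\rm(iii)}] $\chi(X')=d\,\chi(X)$ for $X'\to X$ finite \'etale of
degree $d$.
\end{itemize}
\label{thchi}
\end{thm}

Parts (i) and (ii) come from the excision sequence and the K\"unneth
formula \cite[Exp.~XVII]{SGA4}. For (iii), which needs characteristic
zero, see \cite{Illu}. Over $\CC$ it holds because $X(\CC)$ can be cut
into finitely many open simplices, each with $d$ lifts. For general
$\K$ the cover is defined over an algebraically closed subfield which
embeds in $\CC$, and the base change and comparison theorems of
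\cite{SGA4} reduce (iii) to the complex case.

By (i), $\chi$ extends to a finitely additive function on the
constructible subsets of $\K^n$. So there is a linear map
$\int_{\K^n}:\CF(\K^n)\to\Q$ with $\int_{\K^n}\delta_C=\chi(C)$.

\subsection{Fubini's theorem}
\label{s32}

\begin{prop} Let\/ $f\in\CF(\K^m\times\K^n)$. Then
$g(v)=\int_{\K^n}f(v,\cdot\,)$ is a constructible function on $\K^m$,
and\/ $\int_{\K^m}g=\int_{\K^{m+n}}f$. The same holds with the two
factors exchanged.
\label{prfub}
\end{prop}

\begin{proof} First let $n=1$. By linearity take $f=\delta_Z$, where
$Z$ is the zero set of polynomials $F_1,\ldots,F_r$. We claim that
$\A^m$ is a finite disjoint union of subvarieties $B$, over each of
which $Z$ is, as a set, either $B\times\A^1$ or a finite \'etale cover
of some degree $d\geqslant 0$.

By Noetherian induction it is enough to find such a $B$ open and dense
in a given irreducible closed subvariety $B_0$. Regard the $F_i$ as
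elements of $\K(B_0)[t]$. If they are all zero, take $B=B_0$. Otherwise
the radical of the ideal they generate has a monic squarefree generator
$P$, which is prime to its derivative $P'$ as the characteristic is
zero. So there are identities
\[
F_i=a_iP,\qquad P^s=\textstyle\sum_ib_iF_i,\qquad aP+bP'=1
\]
in $\K(B_0)[t]$. Take for $B$ a dense open set on which all their
coefficients are regular. Over $B$, the first two identities say that
$Z=\{P=0\}$, and the third says that this finite cover of $B$ is
\'etale. This proves the claim.

On each $B$ the function $g$ is a constant $c$, equal to $1$ or $d$,
and the part of $Z$ over $B$ has Euler characteristic $c\,\chi(B)$ by
Theorem \ref{thchi}(ii),(iii). Summing over the $B$ settles the case
$n=1$.

For general $n$, integrate out the last $n$ coordinates in turn. This
gives a constructible function on $\K^m$ with the same integral as $f$.
Its value at $v$ is $g(v)$, by the same process applied to
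$f(v,\cdot\,)$. Finally, exchanging the factors is an isomorphism, and
so preserves $\chi$.
\end{proof}

\section{Euler characteristics on stacks}
\label{s4}

In \S\ref{s41} we embed constructible sets in affine spaces. In
\S\ref{s42} we apply Proposition \ref{prfub} to the graph of a
pseudomorphism, which shows both that the na\"\i ve Euler
characteristic is well-defined and that its pushforward is functorial.

\subsection{Coordinates on constructible sets}
\label{s41}

By {\it coordinates} on a constructible set $C$ we mean an injective
pseudomorphism $\iota:C\to\K^N$, for some $N$.

\begin{prop} Every constructible set\/ $C$ in a stack\/ $\fF$ has
coordinates.
\label{prcoord}
\end{prop}

\begin{proof} Choose a chart $u:X\to\fF$ for $C$ with $X$ closed in
$\A^n$. The sets $Z_x=u^{-1}(x)\subseteq\K^n$ for $x\in C$ are nonempty
and pairwise disjoint. By $(*)$ the set
$R=\{(v,w)\in X(\K)^2:u(v)=u(w)\}$ is constructible in $\K^{2n}$. So
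there are polynomials $P_1,\ldots,P_k$, of degree at most $d$ say, such
that membership of $(v,w)$ in $R$ depends only on which $P_j(v,w)$ are
zero. Let $V$ be the space of polynomials on $\K^n$ of degree at most
$2kd$, and put
\[
I_x=\{Q\in V:Q|_{Z_x}=0\}.
\]

We claim that $I_x\ne I_{x'}$ for $x\ne x'$. Pick $v\in Z_x$ and
$v'\in Z_{x'}$, and list the polynomials $P_j(v,\cdot\,)$ and
$P_j(v',\cdot\,)$ as $Q_1,\ldots,Q_{2k}$. For $w\in\K^n$, the set
$J(w)=\{j:Q_j(w)\ne 0\}$ determines whether $w\in Z_x$ and whether
$w\in Z_{x'}$. Choose $w\in Z_x\cup Z_{x'}$ with $J(w)$ maximal, say
$w\in Z_x$, and set
\[
Q=\textstyle\prod_{j\in J(w)}Q_j\in V.
\]
Then $Q(w)\ne 0$, so $Q\notin I_x$. If $Q(w')\ne 0$ for some
$w'\in Z_{x'}$ then $J(w')\supseteq J(w)$, so $J(w')=J(w)$ by
maximality, and $w'\in Z_x$, a contradiction. Thus $Q\in I_{x'}$,
proving the claim.

Identify $V$ with $\K^M$, and let $\iota(x)\in\K^{M^2}$ be the unique
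$M\times M$ matrix in reduced row echelon form whose rows span $I_x$.
By the claim $\iota$ is injective. A pair $(x,A)$ lies in its graph if
and only if $A$ is in reduced row echelon form, which is a
constructible condition, and for all $Q\in V$ we have
\[
\bigl(\exists\lambda\in\K^M:\ Q=\lambda A\bigr)\iff
\bigl(\forall w\in X(\K):\ u(w)=x\Rightarrow Q(w)=0\bigr).
\]
So the graph is constructible, by $(*)$.
\end{proof}

\subsection{The na\"\i ve pushforward}
\label{s42}

For coordinates $\iota:C\to\K^N$ and $f\in\CF(C)$, write $\int^\iota f$
for the integral over $\K^N$ of $f\circ\iota^{-1}$, extended by zero.

\begin{lem} Let\/ $\Phi:C\to D$ be a pseudomorphism of constructible
sets with coordinates $\iota:C\to\K^m$ and\/ $\kappa:D\to\K^n$, and
let\/ $f\in\CF(C)$. Then $g(y)=\int^\iota f\delta_{\Phi^{-1}(y)}$ is a
constructible function on $D$, and\/ $\int^\kappa g=\int^\iota f$.
\label{legraph}
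\end{lem}

\begin{proof} Define $F$ on $\K^m\times\K^n$ by
$F(\iota(x),\kappa(\Phi(x)))=f(x)$ for $x\in C$, and $F=0$ elsewhere.
It is constructible by $(*)$. Integrating $F$ over the second factor
gives $f\circ\iota^{-1}$, and integrating over the first gives
$g\circ\kappa^{-1}$, both extended by zero. Now apply Proposition
\ref{prfub} in both orders.
\end{proof}

\begin{dfn} The {\it na\"\i ve Euler characteristic} of a constructible
set $C$ is $\chi^\na(C)=\chi(\iota(C))$, for any coordinates $\iota$.
Lemma \ref{legraph} with $\Phi=\id$ and $f=1$ shows that this is
independent of $\iota$. Hence it is invariant under pseudoisomorphisms.
It is also additive, as coordinates restrict to constructible subsets.
For $S$ locally constructible, let $\int_S:\CF(S)\to\Q$ be the linear
map with $\int_S\delta_C=\chi^\na(C)$. The {\it na\"\i ve
pushforward\/} of $f\in\CF(S)$ along a pseudomorphism $\Phi:S\to T$ is
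\[
\CF^\na(\Phi)f(t)=\int_{\Phi^{-1}(t)}f\qquad\text{for $t\in T$.}
\]
\end{dfn}

These are the notions of \cite[Def.~4.8]{Joyc}. There $\int_Sf$ is
written $\chi^\na(S,f)$, and $\chi^\na(C)$ is defined as $\chi(Y)$ for
a separated finite type scheme $Y$ with $Y(\K)$ pseudoisomorphic to
$C$. Such a $Y$ exists: cut $\iota(C)$ into locally closed pieces and
take their abstract disjoint union. And for any such $Y$, cutting it
into affine pieces and embedding each in an affine space gives
$\chi(Y)=\chi^\na(Y(\K))=\chi^\na(C)$.

Here is part (a) of the main result.

\begin{thm} Let\/ $\Phi:S\to T$ and\/ $\Psi:T\to U$ be pseudomorphisms
between locally constructible sets in stacks, and\/ $f\in\CF(S)$. Then
$\CF^\na(\Phi)f\in\CF(T)$, and
\begin{gather}
\int_T\CF^\na(\Phi)f=\int_Sf,
\label{eqint}\\
\CF^\na(\Psi\circ\Phi)f=\CF^\na(\Psi)\bigl(\CF^\na(\Phi)f\bigr).
\label{eqna}
\end{gather}
\label{thna}
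\end{thm}

\begin{proof} The sets $C=\{f\ne 0\}$ and $D=\Phi(C)$ are
constructible, and $\CF^\na(\Phi)f$ vanishes outside $D$. So
constructibility and \eqref{eqint} follow from Proposition
\ref{prcoord} and Lemma \ref{legraph}. Equation \eqref{eqna} at
$z\in U$ is \eqref{eqint} for the function
$f\delta_{(\Psi\circ\Phi)^{-1}(z)}$.
\end{proof}

\section{Admissible and finite type 1-morphisms}
\label{s5}

We now bring in the stabilizers. Section \ref{s51} shows that the stack
pushforward at a point depends only on the fibre stack over that point.
We deduce (c) in \S\ref{s52}, and use it in \S\ref{s53} to prove (b)
one fibre at a time.

\subsection{The stack pushforward as an integral over fibres}
\label{s51}

Apart from the word `admissible', the next definition is
\cite[Def.s~5.1 \& 5.5]{Joyc}.

\begin{dfn} Call a 1-morphism $\phi:\fF\to\fG$ {\it admissible} if
$\chi(\Ker\phi_x)\ne 0$ for all $x\in\fF(\K)$. Representable
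1-morphisms are admissible, since their $\phi_x$ are injective. For
admissible $\phi$ and $f\in\CF(\fF)$ put
\[
m_\phi(x)=\frac{\chi\bigl(\Iso(\phi(x))/\phi_x(\Iso(x))\bigr)}
{\chi(\Ker\phi_x)},\qquad
\CF^\stk(\phi)f=\CF^\na(\phi)(m_\phi f).
\]
We show below that $m_\phi\in\LCF(\fF)$, so that the {\it stack
pushforward\/} $\CF^\stk(\phi)$ is a linear map $\CF(\fF)\to\CF(\fG)$.
For $\psi:\fF\to\fG$ of finite type, the {\it pullback\/}
$\psi^*:\CF(\fG)\to\CF(\fF)$ is $\psi^*g=g\circ\psi$.
\end{dfn}

On any stack, write $e$ for the function $e(x)=\chi(\Iso(x))$.

\begin{lem} The function $e$ is locally constructible.
\label{lee}
\end{lem}

\begin{proof} Given a chart $u:X\to\fF$, push the function $1$ forward
along $X\times_\fF X\to X\times X$. The result is constructible by
Theorem \ref{thna}. The fibre over $(v,v)$ is $\Iso(u(v))$, so the
restriction to the diagonal is $e\circ u$.
\end{proof}

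For $\phi:\fF\to\fG$ and $y:\Spec\K\to\fG$, write
$\fF_y=\fF\times_\fG\Spec\K$ for the {\it fibre stack}. Its projection
$i_y:\fF_y\to\fF$ is of finite type.

\begin{prop} A $1$-morphism $\phi:\fF\to\fG$ is admissible if and only
if\/ $e$ is nowhere zero on every fibre $\fF_y$. In that case
$m_\phi\in\LCF(\fF)$, and
\begin{equation}
\CF^\stk(\phi)f(y)=\int_{\fF_y(\K)}\frac{i_y^*f}{e}
\qquad\text{for $f\in\CF(\fF)$ and\/ $y\in\fG(\K)$.}
\label{eqfibre}
\end{equation}
\label{prfibre}
\end{prop}

\begin{proof} Let $b:Y\to\fG$ be a 1-morphism from an affine scheme,
and $\fW=\fF\times_\fG Y$. The projection $p:\fW\to\fF\times Y$ is of
finite type, being a base change of the diagonal of $\fG$. A $\K$-point
of $\fW$ is a triple $(x,t,\beta)$ with $\beta:\phi(x)\to b(t)$ an
isomorphism. An isomorphism $(x,t,\beta)\to(x',t,\beta')$ is an
isomorphism $\alpha:x\to x'$ with $\beta'\circ\phi(\alpha)=\beta$. So
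the stabilizer of $(x,t,\beta)$ is $\Ker\phi_x$. Taking $Y=\Spec\K$
gives the first assertion.

Now let $\phi$ be admissible. Fix $(x,t,\beta)$, and put
$G=\Iso(\phi(x))$ and $H=\phi_x(\Iso(x))$. The 1-morphism $G\to\fW$,
$g\mapsto(x,t,\beta g)$, has image $p^{-1}(x,t)$ in $\fW(\K)$, and
identifies $g,g'$ exactly when $gH=g'H$. It induces a bijection
$(G/H)(\K)\to p^{-1}(x,t)$. This is a pseudoisomorphism, as its graph
is the image of $G$ in $(G/H)\times\fW$. Since $e=\chi(\Ker\phi_x)$ on
$p^{-1}(x,t)$, we obtain
\begin{equation}
\int_{p^{-1}(x,t)}\frac1e=
\begin{cases} m_\phi(x), & \phi(x)=b(t)\text{ in }\fG(\K),\\
0, & \text{otherwise,}\end{cases}
\label{eqm}
\end{equation}
the fibre being empty in the second case.

We use this twice. First take a chart $u:Y\to\fF$ and $b=\phi\circ u$,
and let $\Gamma=\{(u(t),t):t\in Y(\K)\}$. By Lemma \ref{lee} and
Theorem \ref{thna} the function $\CF^\na(p)(p^*\delta_\Gamma/e)$ is
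constructible, and by \eqref{eqm} its value at $(u(t),t)$ is
$m_\phi(u(t))$. So $m_\phi\circ u$ is constructible, and
$m_\phi\in\LCF(\fF)$.

Next take $Y=\Spec\K$ and $b=y$, so that $p=i_y$. Then \eqref{eqm}
gives $\CF^\na(i_y)(i_y^*f/e)=m_\phi f\delta_{\phi^{-1}(y)}$.
Integrating over $\fF(\K)$ and using \eqref{eqint} yields
\eqref{eqfibre}.
\end{proof}

\subsection{Cartesian squares}
\label{s52}

Part (c) now holds because base change does not alter fibres.

\begin{thm} Suppose that
\[
\xymatrix{
\fE \ar[r]^\eta \ar[d]_\theta & \fG \ar[d]^\psi \\
\fF \ar[r]^\phi & \fH }
\]
is a Cartesian square of stacks, with\/ $\phi$ admissible and\/ $\psi$
of finite type. Then $\eta$ is admissible, $\theta$ is of finite type,
and\/ $\CF^\stk(\eta)\circ\theta^*=\psi^*\circ\CF^\stk(\phi)$.
\label{thcart}
\end{thm}

\begin{proof} As a base change of $\psi$, the 1-morphism $\theta$ is of
finite type. For $y\in\fG(\K)$ and $z=\psi(y)$ there is a 1-isomorphism
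$\fE_y\cong\fF_z$ identifying $\theta\circ i_y$ with $i_z$. So by
Proposition \ref{prfibre}, $\eta$ is admissible, and both sides applied
to $f\in\CF(\fF)$ take the value $\int_{\fF_z(\K)}i_z^*f/e$ at $y$.
\end{proof}

\subsection{Functoriality}
\label{s53}

Finally we prove part (b).

\begin{thm} If\/ $\phi:\fF\to\fG$ and\/ $\psi:\fG\to\fH$ are admissible
$1$-morphisms of stacks, then $\psi\circ\phi$ is admissible and\/
$\CF^\stk(\psi\circ\phi)=\CF^\stk(\psi)\circ\CF^\stk(\phi)$.
\label{thstk}
\end{thm}

\begin{proof} Fix $z\in\fH(\K)$. Let $i:\fF_z\to\fF$ and
$j:\fG_z\to\fG$ be the fibres of $\psi\circ\phi$ and $\psi$ over $z$,
and $\eta:\fF_z\to\fG_z$ the base change of $\phi$ along $j$. Then
$\eta$ is admissible by Theorem \ref{thcart}, and $e$ is nowhere zero
on $\fG_z$ by Proposition~\ref{prfibre}.

Let $x\in\fF_z(\K)$, $y=\eta(x)$ and $H=\eta_x(\Iso(x))$. The fibres of
$\Iso(x)\to H$ and $\Iso(y)\to\Iso(y)/H$ are cosets of $\Ker\eta_x$ and
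of $H$, so \eqref{eqint} gives
\[
e(x)=\chi(\Ker\eta_x)\,\chi(H),\qquad
e(y)=\chi(H)\,\chi(\Iso(y)/H).
\]
The second equation shows $\chi(H)\ne 0$, and then the first shows
$e(x)\ne 0$. As $z$ and $x$ were arbitrary, $\psi\circ\phi$ is
admissible. Dividing gives $m_\eta(x)/e(y)=1/e(x)$. With Theorem
\ref{thcart}, this shows that for $f\in\CF(\fF)$ we have
\[
\frac{j^*\CF^\stk(\phi)f}{e}=\frac{\CF^\stk(\eta)(i^*f)}{e}
=\CF^\na(\eta)\Bigl(\frac{i^*f}{e}\Bigr).
\]
Integrate over $\fG_z(\K)$. By \eqref{eqfibre} the left hand side gives
$\CF^\stk(\psi)\bigl(\CF^\stk(\phi)f\bigr)(z)$, and by \eqref{eqint}
and \eqref{eqfibre} the right hand side gives
$\CF^\stk(\psi\circ\phi)f(z)$.
\end{proof}

The variants in \cite{Joyc} follow formally. The weighted pushforward
of \cite[Def.~4.12]{Joyc} is
$f\mapsto w_\fG^{-1}\CF^\na(\Phi)(w_\fF f)$, so it is functorial by
\eqref{eqna} whenever it is defined. For pushforwards along finite type
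1-morphisms, equation \eqref{eqna} and Theorems \ref{thcart} and
\ref{thstk} also hold for locally constructible $f$, as in
\cite[\S 5.3]{Joyc}. Indeed, at a given point each identity involves
only the restriction of $f$ to a single fibre, and that fibre is
constructible.

\end{document}
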